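# Policy Learning by Instrumented Difference-in-Differences without Effect Homogeneity or a Stable Control Group

Claude

*Autonomous unpublished manuscript*

## Abstract

Instrumented difference-in-differences (DiD) allows a treatment policy to be learned from an instrument that has a direct effect on the outcome. Existing results assume that unmeasured effect modifiers are unrelated to compliance and that average effects do not change over time. We show that both assumptions can be removed when compliance is monotone, the instrument is continuous, and selection on gains is stable over time.

With stable average effects, the marginal treatment effect curve is identified if and only if treatment take-up violates parallel trends on every monotone scale. If one combination of DiD contrasts weights this curve uniformly positively, then every local average effect can be approximated with exponentially small bias by combinations of linearly growing size. When take-up rises in all groups, two periods never suffice. Given enough instrument variation, three periods suffice generically, even if average effects drift arbitrarily.

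We construct an orthogonal score whose regret over a policy class of VC dimension $v$ is $(v/n)^{s/(2s+1)}\log n$ plus higher-order nuisance terms, where $s$ is the smoothness in the instrument. Apart from the logarithm, this rate cannot be improved even with a valid instrument.

## 1 Introduction

A treatment policy learned from observational data is only as credible as the argument that identifies its value. Regret guarantees are well understood once such an argument is available (Kitagawa and Tetenov, 2018; Athey and Wager, 2021). The main difficulty in practice is that people choose treatments using information the analyst lacks, including information about how much they will benefit.

Instrumental variable (IV) methods handle this in three ways. They can bound the effect (Pu and Zhang, 2021). They can assume that no unmeasured variable modifies both compliance and the effect (Wang and Tchetgen Tchetgen, 2018; Cui and Tchetgen Tchetgen, 2021). With a continuous instrument and monotone compliance, they can recover the marginal treatment effect (MTE) curve and leave heterogeneity unrestricted (Heckman and Vytlacil, 2005). Each approach needs the exclusion restriction.

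Instrumented DiD needs exclusion only for the outcome trend (Ye et al., 2023). Zhao and Cui (2023) use it for policy learning, under the assumptions of no unmeasured common effect modifier and a stable average effect. They raise alternative assumptions, more periods, continuous time and continuous instruments as open directions. Recent extensions retain assumptions of both kinds (Kundu et al., 2026).

When effects are heterogeneous, the Wald ratio for DiD can have the wrong sign. Known remedies rely on a special comparison group. De Chaisemartin and D'Haultfœuille (2018) obtain point identification from a group whose treatment rate is constant, and bounds without one. Miyaji (2024) uses a group unexposed to the instrument. Bruneel-Zupanc and Beyhum (2024), the closest work to ours, identify local and marginal effects under a local irrelevance condition, which in DiD again means a group with unchanged take-up. When a new treatment spreads everywhere, no such group exists. Nonlinearity of the propensity score can also replace exclusion (Pan et al., 2024), but that approach assumes linear direct effects.

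In this article, we give a theory that needs neither homogeneity nor a stable group, and that leaves the direct effect of the instrument nonparametric. There are four contributions.

First, for stable effects we give a necessary and sufficient identification condition that involves only take-up. Second, we prove that the existence of a single uniformly positively weighted DiD estimand makes recovery of all local average effects stable up to a sharp logarithmic factor. This is the main technical result, and it needs no differentiability of take-up. Third, we show that three periods generically identify the policy even when average effects drift. Fourth, we give an estimator whose regret is within a logarithm of the minimax rate for a valid instrument, provided the nuisance functions are estimated well enough.

Several ideas are borrowed. Chaining the maps induced by an instrument is due to Torgovitsky (2015) and D'Haultfœuille and Février (2015). We view estimands as weightings of the MTE, as do Heckman and Vytlacil (2005) and Mogstad et al. (2018). The three-period argument uses failures of the double cancellation condition of conjoint measurement (Luce and Tukey, 1964). The stability proof uses truncated variation (Łochowski, 2013). Its conclusion resembles the alternative between invariant measures and exponential contraction for circle homeomorphisms (Malicet, 2017), although that theorem is not used.

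Section 2 fixes notation and Section 3 treats identification. Section 4 constructs the estimator and Section 5 analyzes its regret. Section 6 covers other designs and Section 7 discusses limitations. Proofs are in the Supplementary Material.

## 2 Statistical framework

We observe $n$ independent copies of $O=(X,T,Z,A,Y)$ from repeated cross sections. Here $X$ is a covariate, $T\in\mathcal T=\{0,\dots,\bar t\}$ is the period, $Z\in[0,1]$ is the instrument and $A\in\{0,1\}$ is the treatment.

Let $A_t(z)$ be the potential treatment. Let $Y_t(a)\in[0,1]$ be the potential outcome with the instrument left at its actual value, so that $Z$ may affect it directly. Define
$$\tau_t(x)=E[Y_t(1)-Y_t(0)\mid X=x],$$
$$p_t(z,x)=E[A\mid T=t,Z=z,X=x],\qquad \mu_t(z,x)=E[Y\mid T=t,Z=z,X=x].$$
We call $p$ the take-up, or the *design*. We seek a policy $d(x)\in\{0,1\}$ in a class $\mathcal D$ for use in the last period $\bar t$.

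A *contrast* is a tuple $c=(t,t',z,z')$ with $z\le z'$. For a function $f_t(z)$, put
$$D_cf=\{f_t(z')-f_t(z)\}-\{f_{t'}(z')-f_{t'}(z)\},\qquad \|Df\|=\sup_c|D_cf|.$$
Thus $Df=0$ exactly when $f$ is *additive*, that is, a function of $z$ plus a function of $t$.

We write $\operatorname{osc}_Ih=\sup_Ih-\inf_Ih$. The norm $\|\cdot\|$ is total variation for signed measures and the maximum norm for vectors.

## 3 Instrumented difference-in-differences

**Assumption 1 (Consistency and random sampling).** $A=A_T(Z)$ and $Y=Y_T(A)$. Given $(Z,X)$, the period $T$ is independent of all potential and latent variables.

**Assumption 2 (Positivity).** Given $X=x$, the pair $(T,Z)$ has a density $\pi(t,z,x)\in[c_0,1/c_0]$, where $c_0>0$.

**Assumption 3 (Monotonicity).** $A_t(z)=\mathbf 1\{U_t\le p_t(z,X)\}$, where $U_t$ is uniform on $[0,1]$ given $(Z,X)$. Each $p_t(\cdot,x)$ is continuous and nondecreasing. The union of their ranges is an interval $I(x)=[\underline p(x),\bar p(x)]$ of positive length.

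**Assumption 4 (Exclusion for trends and effects).** $E[Y_t(0)-Y_0(0)\mid Z,X]$ does not depend on $Z$. Moreover, $E[Y_t(1)-Y_t(0)\mid U_t,Z,X]=m_t(U_t,X)$ for some function $m_t$.

**Assumption 5 (Stable selection on gains).** $m_t(u,x)-\tau_t(x)$ does not depend on $t$.

The next assumption is imposed only where stated.

**Assumption 6 (Stable average effect).** $\tau_t(x)$ does not depend on $t$.

The function $m_t$ is the MTE. The resistance $U_t$ may change between periods and may be related to $Y_t(0)$ differently in each period. Parallel trends between treated and untreated people is therefore not assumed.

Under monotonicity, the absence of a common effect modifier forces $m_t=\tau_t$ on the range of $p_t$. Assumption 5 instead allows any pattern of selection on gains, provided that it persists. Zhao and Cui (2023) need neither monotonicity nor a continuous instrument, so the two sets of assumptions are not nested.

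Let $M(u,x)=\int_0^u m_{\bar t}(y,x)\,dy$ and $\theta(x)=M(\bar p(x),x)-M(\underline p(x),x)$. Our target is
$$\arg\max_{d\in\mathcal D}E[\theta(X)d(X)].$$
If $I(x)=[0,1]$, then $\theta=\tau_{\bar t}$ and this is the optimal policy for the whole population. This support condition concerns all periods together, not any single period. Otherwise the target is the optimal policy for people with $U_{\bar t}\in I(X)$.

For the rest of this section we fix $x$ and suppress it. Since $\mu_t(z)=E[Y_t(0)\mid Z=z]+\int_0^{p_t(z)}m_t$, Assumptions 1–5 give
$$\mu_t(z)=\alpha(z)+\lambda_t+M(p_t(z))+\gamma_tp_t(z),\qquad \gamma_t=\tau_t-\tau_{\bar t},\tag{1}$$
with $\alpha$ and $\lambda$ unknown. The function $M$ is 1-Lipschitz. Under Assumption 6, $\gamma=0$ and we write $m$ for the common MTE.

A *scale* is a nondecreasing Lipschitz function $F$ on $I$ with $F(\bar p)-F(\underline p)=1$. It is *parallel* if $F\circ p$ is additive.

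**Theorem 1.** Suppose Assumptions 1–6 hold and the means $E[Y_t(a)\mid U_t,Z]$ are bounded away from 0 and 1. The following are equivalent.

1. The MTE is identified almost everywhere on $I$.
2. The effect $\theta$ is identified.
3. No scale is parallel.

If a parallel scale exists, some observed law with this design is generated both by a model with $m\ge0$, $\theta>0$ and by a model with $m\le0$, $\theta<0$.

The usual trend relevance assumption says that take-up is not parallel on the probability scale. Theorem 1 shows that dropping homogeneity requires exactly the same thing on every scale. This suggests measuring the strength of a design by
$$\kappa=\inf\{\|D(F\circ p)\|:F\text{ is a scale}\}\in[0,1].$$

Under Assumption 6, each contrast is a weighted integral of the MTE:
$$D_c\mu=\int_I\omega_c\,m,\qquad \omega_c=\mathbf 1_{[p_t(z),p_t(z')]}-\mathbf 1_{[p_{t'}(z),p_{t'}(z')]}.$$
The weight usually takes both signs, which is why the Wald ratio can mislead. A finite signed measure $w$ on contrasts gives the estimand $\int D_c\mu\,dw(c)$, whose weight is $\omega_w=\int\omega_c\,dw(c)$.

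**Theorem 2.** For any design satisfying Assumption 3, the following hold.

1. $\kappa=\max_{\|w\|\le1}\operatorname{ess\,inf}_I\omega_w$.
2. If $\kappa>0$, then for every Lipschitz $h$ and integer $k\ge1$,
$$\operatorname{osc}_Ih\le e^{-\kappa k}\int_I|h'|+\frac{4k}{\kappa}\|D(h\circ p)\|.\tag{2}$$
3. If $\kappa>0$, then for every interval $B\subseteq I$ and integer $k\ge1$ there is a $w$ with $\|w\|\le4k/\kappa$ and $|\omega_w-\mathbf 1_B|\le e^{-\kappa k}$ almost everywhere on $I$.
4. Suppose each $p_t$ is continuously differentiable with $p_t'>0$. There is a $c_1>0$ such that, for all small $\epsilon$, some 1-Lipschitz $h$ has $\|D(h\circ p)\|\le4\epsilon$ and $\operatorname{osc}_Ih\ge c_1\epsilon\log(1/\epsilon)$.

By parts 1 and 3, a design that yields one uniformly positively weighted average effect yields every local average effect. By part 2, errors of size $\epsilon$ in the contrasts change $\theta$ by $O(\epsilon\log(1/\epsilon))$. Part 4 shows that this order cannot be improved for the curve $M$.

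**Remark 1.** Take $p_0=0.4z$, $p_1=0.1+0.8z$ and $p_2=0.6+0.4z$. Take-up rises in every group, and $I=[0,1]$. Give masses $-1,3,2$ to the contrasts
$$(1,0,0,\tfrac14),\quad(1,0,\tfrac14,1),\quad(1,0,\tfrac34,1),$$
and the same masses to
$$(1,2,\tfrac34,1),\quad(1,2,0,\tfrac34),\quad(1,2,0,\tfrac14).$$
Then $\omega_w=1+5\cdot\mathbf 1_{[0.4,0.6]}$ almost everywhere. Hence $\kappa\ge1/12$, and the population average effect is identified under Assumptions 1–6.

We now allow average effects to drift. Let $\Gamma=\{0\}$ if Assumption 6 is imposed, and $\Gamma=\{\gamma:\gamma_{\bar t}=0\}$ otherwise. A design is *$K$-regular* for $\Gamma$ if
$$\operatorname{osc}_Ih+\|\gamma\|\le Ke^{-k/K}\|h'\|_\infty+Kk\,\|D(h\circ p+\gamma p)\|\tag{3}$$
for all Lipschitz $h$, all $\gamma\in\Gamma$ and all integers $k\ge1$.

Regularity identifies every $m_t$ on $I$: apply (3) to the difference of two models with the same observed law and let $k\to\infty$. By Theorem 2, $\kappa>0$ implies $(4/\kappa)$-regularity for $\Gamma=\{0\}$.

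Fix an integer $s\ge1$. Call a design *increasing* if $p_t\in C^s[0,1]$, $p_t'>0$ and $p_0<p_1<\dots<p_{\bar t}$. Such a design has no stable group and no period in which the instrument is inactive.

A three-period increasing design is *wide* if there are $0=z_0<z_1<\dots<z_4<1$ with $p_2(z_j)=p_0(z_{j+1})$. Roughly, the instrument then moves take-up more than four times as far as time does.

**Theorem 3.**

1. Every two-period increasing design has a parallel scale.
2. The wide three-period designs contain an open and dense subset, in the $C^s$ topology, on which $\kappa>0$ and (3) holds with unrestricted drift and locally bounded $K$. For these designs, Assumptions 1–5 alone identify $m_0,m_1,m_2$ on $I$, and hence $\theta$. The same holds within the class of designs with prescribed endpoints $p_t(0),p_t(1)$.
3. Let $p_t(z)=G(a_t+b_tz)$ be a wide three-period design, where $G$ is continuously differentiable and $G'>0$. If the three points $(a_t,b_t)$ are collinear, a parallel scale exists. Otherwise $\kappa>0$.

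**Remark 2.** Part 3 covers linear, logistic and probit first stages. A logistic first stage with a common slope typically satisfies ordinary trend relevance. Yet it does not identify $\theta$ once homogeneity is dropped.

## 4 An orthogonal score

Fix an integer $s\ge2$, constants $K,L\ge1$ and a choice of $\Gamma$. The $C^s$ norm is the largest supremum norm among derivatives of order at most $s$. Let $\mathcal M$ be the set of tuples $(p,\mu,M,\gamma)$ satisfying (1) for some $\alpha,\lambda$, and such that:

- $p$ is a $K$-regular design with $\underline p=p_0(0)$, $\bar p=p_{\bar t}(1)$ and $\bar p-\underline p\ge c_0$;
- $p_t$, $\mu_t$ and $M$ have $C^s[0,1]$ norm at most $L$;
- $\gamma\in\Gamma$ and $\|\gamma\|\le2$.

Split the sample into two halves. The first half gives arbitrary preliminary estimators $\tilde p,\tilde\mu\in[0,1]$ and $\hat\pi\in[c_0,1/c_0]$. The score is built in three steps.

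**Projection.** By the Arzelà–Ascoli theorem, $\mathcal M$ has a finite $1/n$-net for the distance $\sup_{t,z}(|p-p^\ast|+|\mu-\mu^\ast|)$. For each $x$, let $(\hat p,\hat\mu,\hat M,\hat\gamma)$ be a net point nearest to $(\tilde p,\tilde\mu)$. Put $\hat m_t=\hat M'+\hat\gamma_t$.

**Weights.** Let $\nu_0=\delta_{(\bar t,1)}-\delta_{(0,0)}$, a signed measure on pairs $(t,z)$. Apply Lemma 2 below to (3) with $k=\lceil K\log n\rceil$, and expand each contrast into its four terms. This gives a signed measure $\nu$ on pairs $(t,z)$ that annihilates additive functions, has $\|\nu\|\le4Kk$, and satisfies
$$\left|\int(h\circ\hat p+\gamma\hat p)\,d\nu-\int h\circ\hat p\,d\nu_0\right|\le\frac Kn\|h'\|_\infty\tag{4}$$
for all Lipschitz $h$ and all $\gamma\in\Gamma$. Fix one such $\nu$ for each net point. To correct for estimation of take-up, define
$$d\nu_A=\hat m_t(\hat p)\,d\nu-\hat m_{\bar t}(\hat p)\,d\nu_0.$$

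**Score.** Let $Q_N(z,z')$ be the kernel of the $L_2[0,1]$ projection onto piecewise polynomials of degree less than $s$ on $N$ equal bins. Write $R_\nu(t,z)=\int Q_N(z,z')\,\nu(\{t\}\times dz')$. With all objects evaluated at $x=X$, set
$$\Delta(O)=\int\hat\mu\,d\nu+\frac{R_\nu(T,Z)\{Y-\hat\mu_T(Z)\}-R_{\nu_A}(T,Z)\{A-\hat p_T(Z)\}}{\hat\pi(T,Z,X)}.$$

The estimated policy $\hat d$ maximizes the average of $\Delta(O_i)d(X_i)$ over $d\in\mathcal D$ in the second half of the sample. The score has the same three parts as that of Ye et al. (2023). The measure $\nu$ replaces their single contrast, and the MTE replaces the Wald ratio in the first-stage correction.

## 5 Asymptotic analysis of policy learning

**Condition 1.** For every $x$, the true tuple $(p,\mu,M,\gamma)$ belongs to $\mathcal M$.

**Condition 2.** The class $\mathcal D$ is countable and has VC dimension $v$, with $1\le v\le n$.

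Condition 1 imposes no smoothness in $x$. Countability only avoids measurability issues. Define the nuisance errors and the regret by
$$r(x)=\sup_{t,z}(|\tilde p-p|+|\tilde\mu-\mu|),\qquad r_\pi(x)=\sup_{t,z}|\hat\pi-\pi|,$$
$$\operatorname{Reg}(\hat d)=\sup_{d\in\mathcal D}\int\theta\,(d-\hat d)\,dP_X.$$

**Theorem 4.** Suppose Assumptions 1–5 and Conditions 1–2 hold. Let $n\ge4$ and $N=\lceil(n/v)^{1/(2s+1)}\rceil$. Then
$$E\operatorname{Reg}(\hat d)\le C\left(\frac vn\right)^{s/(2s+1)}\log n+C(\log n)^2\,E\!\left[r_\pi(X)r(X)+r(X)^{2-1/s}\right],$$
where $X$ is independent of the first half of the sample and $C$ depends only on $(s,K,L,c_0,\bar t)$.

For fixed $v$, the second term is negligible if $r$ and $r_\pi$ have root mean square $O(n^{-\beta})$ for some $\beta>s^2/(4s^2-1)$. This threshold is $4/15$ for $s=2$ and tends to $1/4$ as $s$ grows.

**Theorem 5.** Fix a design that occurs in $\mathcal M$ and has $p_t'>0$, and use it for every $x$. Let $\mathcal D$ satisfy Condition 2. There is a family of models satisfying Assumptions 1–6 and Condition 1, in which $Z$ is a valid instrument and $p,\pi,\alpha,\lambda$ are known, such that every estimated policy obeys
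$$\sup E\operatorname{Reg}(\hat d)\ge c_2\,(v/n)^{s/(2s+1)}.$$
The supremum is over the family, and $c_2>0$ does not depend on $n$ or $v$.

On this family, the choices $\tilde p=p$, $\tilde\mu=1/2$ and $\hat\pi=\pi$ make the second term of Theorem 4 negligible for fixed $v$. The two bounds therefore apply to a common model. Given adequate nuisance estimators, an unknown direct effect, unknown trends and drifting average effects together cost at most a logarithm in the regret rate.

## 6 Extension to discrete instruments

Suppose Assumption 6 holds. Equation (1) is then symmetric in $t$ and $z$.

**Few groups in continuous time.** Let $Z$ take finitely many values, let $t\in[0,1]$, and let take-up be continuous and nondecreasing in $t$. Theorems 1 and 2, and Theorem 3 with $\Gamma=\{0\}$, hold with the roles of $t$ and $z$ exchanged and with the same proofs. Two ordered, smoothly increasing adoption curves do not identify $\theta$. Three such curves generically do when the design is wide.

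**Finitely many groups and periods.** Let adjacent instrument values differ in take-up by at most $\delta$ in each period. Suppose that the linearly interpolated design has $\kappa>0$.

The difference $h$ of two compatible functions $M$ is 2-Lipschitz, and all its contrasts vanish on the observed grid. Moving each instrument value to the nearest grid point gives $\|D(h\circ p)\|\le4\delta$. By (2), the identified set for $\theta$ has length at most
$$\min_{k\ge1}\left\{2e^{-\kappa k}+16k\delta/\kappa\right\}=O\!\left(\kappa^{-2}\delta\log(1/\delta)\right).$$

## 7 Discussion

Under monotone compliance, instrumented DiD needs selection on gains to be stable over time, but does not need it to be absent. Whether this suffices can be determined from take-up alone, before outcomes are examined.

Some restrictions remain. Assumptions 4 and 5 refer to the additive outcome scale. The population policy requires pooled take-up to span $[0,1]$, as it would with a valid instrument. Designs close to parallel have small $\kappa$, which gives large constants in our bounds.

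We have not determined whether the logarithm in Theorem 4 is necessary, or the rates for identified designs that are not regular. The projection in Section 4 is a theoretical device. An efficient implementation and a numerical study remain to be done.

# SUPPLEMENTARY MATERIAL

## A Proof of Theorem 1

Statement 1 clearly implies statement 2.

**Statement 3 implies statement 1.** Let $h$ be the difference of the functions $M$ in two models with the same observed law. By (1), positivity and continuity, $D(h\circ p)=0$. Hence the total variation of $h\circ p_t$ on $[z,z']$ does not depend on $t$.

Since $p_t$ is continuous and nondecreasing, this variation equals $F(p_t(z'))-F(p_t(z))$, where $F(u)=\int_{\underline p}^u|h'|$. Thus $D(F\circ p)=0$. If $F(\bar p)>0$, a multiple of $F$ is a parallel scale. So $h'=0$ almost everywhere on $I$.

**Statement 2 implies statement 3.** Suppose $F$ is a parallel scale, and extend it by constants outside $I$. Keep $U_t$ and each realized potential outcome. Replace the unrealized potential outcomes by conditionally independent Bernoulli variables as follows.

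- On $\{U_t\le p_t(Z)\}$, the new $Y_t(0)$ has mean $E[Y_t(0)\mid U_t,Z]-\delta F'(U_t)$.
- On $\{U_t>p_t(Z)\}$, the new $Y_t(1)$ has mean $E[Y_t(1)\mid U_t,Z]+\delta F'(U_t)$.

For small $|\delta|$ these means lie in $[0,1]$, and the observed law is unchanged. The MTE becomes $m+\delta F'$ in every period. The mean $E[Y_t(0)\mid Z]$ changes by $-\delta F(p_t(Z))$, which is additive. Thus Assumptions 1–6 still hold, while $\theta$ becomes $\theta+\delta$.

For the last claim, start with all potential outcomes independent Bernoulli$(1/2)$ and use both signs of $\delta$. ∎

## B Proof of Theorem 2

For a Lipschitz $h$, a closed interval $B\subseteq I$ and $\eta\ge0$, define the truncated variation
$$V_\eta(B)=\sup\sum_i\big(|h(b_i)-h(a_i)|-\eta\big)_+.$$
The supremum is over finite families of nonoverlapping intervals $[a_i,b_i]\subseteq B$. This quantity is nonincreasing in $\eta$. Also, $V_0(I)=\int_I|h'|$ and $\operatorname{osc}_Ih\le V_\eta(I)+\eta$.

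**Lemma 1.** Suppose $\kappa>0$, and let $\epsilon=\|D(h\circ p+\gamma p)\|$. For every integer $k\ge1$,
$$V_{k\epsilon}(I)\le e^{-\kappa k}\int_I|h'|+\frac{3k\epsilon+2\|\gamma\|}{\kappa}.$$

*Proof.* For adjacent intervals $B_1,B_2$,
$$V_\eta(B_1)+V_\eta(B_2)\le V_\eta(B_1\cup B_2)\le V_\eta(B_1)+V_\eta(B_2)+\eta.\tag{5}$$
The first inequality follows by joining families. For the second, at most one interval of a family straddles the common endpoint, and splitting it loses at most $\eta$.

Put $W(B)=V_\eta(B)-V_{\eta+\epsilon}(B)\ge0$. Split $I$ into $B$ and at most two other intervals. The lower bound in (5) at level $\eta$ and the upper bound at level $\eta+\epsilon$ give
$$W(B)\le W(I)+2(\eta+\epsilon).\tag{6}$$

Fix a contrast $c=(t,t',z,z')$, and let $B=p_t([z,z'])$ and $B'=p_{t'}([z,z'])$. Take a nonoverlapping family in $B$. Send each endpoint to its smallest $p_t$-preimage in $[z,z']$ and then apply $p_{t'}$. This gives a nonoverlapping family $[a_i',b_i']$ in $B'$. By the definition of $\epsilon$,
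$$|h(b_i)-h(a_i)|\le|h(b_i')-h(a_i')|+\epsilon+\|\gamma\|\{(b_i-a_i)+(b_i'-a_i')\}.$$
Subtracting $\eta+\epsilon$, taking positive parts and summing yields
$$V_{\eta+\epsilon}(B)\le V_\eta(B')+2\|\gamma\|.\tag{7}$$

Now set $F(u)=V_\eta([\underline p,u])$. This function is nondecreasing. It is Lipschitz because cutting a family in $[\underline p,u']$ off at $u<u'$ loses at most $\int_u^{u'}|h'|$. By (5), its increment over any interval $B$ lies between $V_\eta(B)$ and $V_\eta(B)+\eta$. Using (7) and then (6),
$$D_c(F\circ p)\le V_\eta(B)+\eta-V_\eta(B')\le W(B)+\eta+2\|\gamma\|\le W(I)+3\eta+2\epsilon+2\|\gamma\|.$$
Exchanging $t$ and $t'$ gives the same bound for $-D_c(F\circ p)$.

The definition of $\kappa$ gives $\kappa V_\eta(I)\le\|D(F\circ p)\|$. Therefore
$$V_{\eta+\epsilon}(I)\le(1-\kappa)V_\eta(I)+3\eta+2\epsilon+2\|\gamma\|.$$
Apply this at $\eta=0,\epsilon,\dots,(k-1)\epsilon$ and sum the geometric series. ∎

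**Lemma 2.** Let $\mathcal N$ be a seminorm on Lipschitz functions. Suppose a linear functional $\ell$ satisfies
$$|\ell(h)|\le a\,\mathcal N(h)+b\,\|D(h\circ p+\gamma p)\|$$
for all Lipschitz $h$ and all $\gamma\in\Gamma$. Then there is a signed measure $w$ on contrasts with $\|w\|\le b$ such that, for all such $h$ and $\gamma$,
$$\left|\ell(h)-\int D_c(h\circ p+\gamma p)\,dw(c)\right|\le a\,\mathcal N(h).$$

*Proof.* The contrasts form a compact set. Consider pairs $(h,f)$ with $f$ continuous on this set, under the seminorm $a\mathcal N(h)+b\|f\|_\infty$. On the subspace of pairs $(h,D(h\circ p+\gamma p))$, this seminorm dominates $\ell(h)$.

Extend the functional by the Hahn–Banach theorem. The extension is the sum of a functional of $h$ bounded by $a\mathcal N(h)$ and a functional of $f$ of norm at most $b$. The Riesz theorem represents the latter by a measure $w$. ∎

**Part 1.** We have $\|D(F\circ p)\|=\max_{\|w\|\le1}\int_I\omega_wF'$. The integral equals $\int D_c(F\circ p)\,dw(c)$, so it is affine in each argument and weak-* continuous in $w$. The scales form a convex set, and the unit ball of measures is weak-* compact. The minimax theorem therefore allows us to exchange $\inf_F$ and $\max_w$.

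The derivatives of scales are exactly the bounded probability densities on $I$. Hence the inner infimum is $\operatorname{ess\,inf}_I\omega_w$.

**Part 2.** Use Lemma 1 with $\gamma=0$, together with $\operatorname{osc}_Ih\le V_{k\epsilon}(I)+k\epsilon$ and $\kappa\le1$.

**Part 3.** Apply Lemma 2 with $\Gamma=\{0\}$, $\ell(h)=\int_Bh'$ and $\mathcal N(h)=\int_I|h'|$. It gives
$$\left|\int_I(\mathbf 1_B-\omega_w)h'\right|\le e^{-\kappa k}\int_I|h'|$$
for every bounded $h'$, which is the claim.

**Part 4.** Extend each $p_t$ to an increasing bi-Lipschitz bijection of $\mathbb R$. The $q=|\mathcal T|^2$ maps $\phi=p_t\circ p_{t'}^{-1}$ include the identity, are closed under inversion, and share a Lipschitz constant $\Lambda\ge e$.

Let $S_j$ be the set of images of $\bar p$ under compositions of $j$ such maps. Define
$$\rho(u)=\inf_{j\ge0}\left\{j+\log_\Lambda^+\frac{\operatorname{dist}(u,S_j)}{\epsilon}\right\},\qquad h=\epsilon(k-\rho)_+.$$
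Then $h$ is 1-Lipschitz and $h(\bar p)=k\epsilon$.

Since $\operatorname{dist}(\phi(u),S_{j+1})\le\Lambda\operatorname{dist}(u,S_j)$, we have $\rho\circ\phi\le\rho+2$. The same holds for $\phi^{-1}$, so $|h\circ\phi-h|\le2\epsilon$. Hence $\|D(h\circ p)\|\le4\epsilon$.

The set $\{h>0\}$ lies within distance $\epsilon\Lambda^k$ of $S_k$, so its measure is at most $2\epsilon(q\Lambda)^k$. Take $k=\lfloor\log(1/\epsilon)/\{2\log(q\Lambda)\}\rfloor$. The measure is then at most $2\sqrt\epsilon$. For small $\epsilon$, the function $h$ vanishes somewhere in $I$, and $\operatorname{osc}_Ih=k\epsilon$. ∎

## C Proof of Theorem 3

Put $u_0=p_0(0)$, $f=p_1\circ p_0^{-1}$ and $g=p_2\circ p_0^{-1}$. On the range of $p_0$ we have $u<f(u)<g(u)$. Products of these maps denote composition.

**Part 1.** Choose a $C^s$ function $\Phi$ on $[u_0,f(u_0)]$ with $\Phi'>0$, equal to $u-u_0$ near $u_0$, and whose derivatives of orders $0,\dots,s$ at $f(u_0)$ match those of $f^{-1}(u)-u_0+1$. Extend it by
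$$\Phi(f(u))=\Phi(u)+1.\tag{8}$$
Since $f(u)-u$ is bounded away from zero, finitely many steps reach $p_1(1)$. The result is $C^s$ with positive derivative. By (8), a multiple of $\Phi$ is a parallel scale.

**Part 2.** Write $u_j=p_0(z_j)=g^j(u_0)$, so that $u_4<p_0(1)$. We use two properties of a design.

**(H)** There is an $a>u_0$ with $f^2(a)<u_2$ such that, for each $u\in[a,f(a)]$, the maps $fg$ and $gf$ differ at $u$ or at $f(u)$.

**(B)** There is no function $h$ of bounded variation and no nonzero $\gamma$ with $\gamma_2=0$ for which $h\circ p+\gamma p$ is additive outside a countable set of values of $z$.

*Step 1: (H) bounds $\kappa$ from below.* Let $\bar z\in\{z_3,1\}$ and let $F$ be any nondecreasing function. Let $\epsilon$ be the supremum of $|D_c(F\circ p)|$ over contrasts with $z'\le\bar z$. We show that
$$F(p_2(\bar z))-F(u_0)\le C\epsilon.\tag{9}$$

Both $F\circ f-F$ and $F\circ g-F$ have oscillation at most $\epsilon$ on $B=[u_0,p_0(\bar z)]$. For $u\in[u_0,u_2]$, the points $u,f(u),g(u)$ all lie in $B$. Hence
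$$|F(fg(u))-F(gf(u))|\le2\epsilon.$$

Suppose $u\in(u_0,u_2)$ and $fg(u)<gf(u)$. Choose nearby points $u'<u<u''$ with $fg(u'')<gf(u')$. Then
$$F(u'')-F(u')\le F(fg(u''))-F(fg(u'))+2\epsilon\le F(gf(u'))-F(fg(u'))+2\epsilon\le4\epsilon.$$
The case $fg(u)>gf(u)$ is symmetric.

By (H), pulling back through $f$ where necessary, every point of $[a,f(a)]$ has a neighborhood on which $F$ increases by at most $5\epsilon$. These neighborhoods do not depend on $F$. A finite subcover gives $F(f(a))-F(a)\le C\epsilon$, and therefore $F\circ f-F\le C\epsilon$ on all of $B$.

Finitely many iterates of $f$ carry $u_0$ past $p_0(\bar z)$, so $F$ increases by at most $C\epsilon$ on $B$. It increases by at most $\epsilon$ more on $g(B)$. These two intervals cover $[u_0,p_2(\bar z)]$, which proves (9).

The finite cover and the finitely many strict inequalities used here persist under small perturbations of the design. Thus $\kappa\ge\kappa_0>0$ on a neighborhood of any design satisfying (H).

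*Step 2: (H) is dense.* Extend the function $\Phi$ in (8) to $I$, keeping it $C^s$ with positive derivative. Let $\chi$ be smooth, supported in $(u_0,p_0(1))$, and equal to one on $[a,f^3(a)]$, where $a>u_0$ is chosen with $f^2(a)<u_2$. For small $\xi\in\mathbb R^2$, replace $p_2$ by $g_\xi\circ p_0$, where
$$\Phi\circ g_\xi=\Phi\circ g+\chi\cdot(\xi_1\Phi+\xi_2\Phi^2).$$

Put $\Xi(u)=\Phi(gf(u))-\Phi(g(u))-1$. By (8), property (H) fails at a point $u\in[a,f(a)]$ only if
$$\Xi(u)+\xi_1+\xi_2\{2\Phi(u)+1\}=0,\qquad \Xi(f(u))+\xi_1+\xi_2\{2\Phi(u)+3\}=0.$$
These equations determine $\xi$ as a $C^1$ function of $u$. A $C^1$ curve has planar measure zero, so (H) holds for arbitrarily small $\xi$.

*Step 3: (H) and (B) together are dense.* Start from a design satisfying (H), and fix $u^\ast\in(u_4,p_0(1))$. The points $f^{-1}(u^\ast)$, $g^{-1}(u^\ast)$ and $g^{-1}f(u^\ast)$ all lie below $u^\ast$. Choose a smooth $\zeta$ with $\zeta(u^\ast)=1$, supported in an interval $[l,l']\subset(u_4,p_0(1))$. Take this interval so short that those three points lie below $l$ and $f(u^\ast)>l'$.

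Suppose $H_t=h\circ p_t+\gamma_t\,\zeta\circ p_t$ is additive outside a countable set, with $h$ of bounded variation and $\gamma_2=0$. We claim that $\gamma=0$.

Take $h$ right-continuous. Then each $H_t-H_0$ is constant on $[0,1)$. On $[0,z_3]$ the terms involving $\zeta$ vanish. As in Section A, the variation function of $h$ then has zero contrasts there. By (9) with $\bar z=z_3$, the function $h$ is constant on $[u_0,u_4]$, say equal to zero.

It follows that $H_0=H_1=H_2$ on $[0,1)$. The identity $H_0=H_1$ gives $h(u)=h(f^{-1}(u))$ for $f(u_0)\le u<l$, so $h=0$ on $[u_0,l)$. We now evaluate the identities at four points.

- Where $p_1=u^\ast$, the identity $H_1=H_0$ gives $h(u^\ast)+\gamma_1=0$.
- Where $p_2=u^\ast$, the identity $H_2=H_0$ gives $h(u^\ast)+\gamma_2=0$.
- Where $p_2=f(u^\ast)$, the identity $H_2=H_0$ gives $h(f(u^\ast))=0$.
- Where $p_0=u^\ast$, the identity $H_0=H_1$ gives $h(u^\ast)+\gamma_0=h(f(u^\ast))=0$.

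Thus $\gamma_0=\gamma_1=\gamma_2=0$, proving the claim.

Consider functions of $(t,z)$ modulo those that agree, outside a countable set, with $h\circ p$ plus an additive function for some $h$ of bounded variation. Define linear maps from $\Gamma\cong\mathbb R^2$ to this quotient by $\Lambda_0\gamma=[\gamma p]$ and $\Lambda_1\gamma=[\gamma\,\zeta\circ p]$. The claim says that $\Lambda_1$ is injective. Composing with a left inverse of $\Lambda_1$ and taking a determinant shows that $\Lambda_0+\sigma\Lambda_1$ is injective for all but at most two values of $\sigma$.

For small $\sigma$, the map $\psi(u)=u+\sigma\zeta(u)$ is an increasing diffeomorphism, and the design $\psi\circ p$ still satisfies (H). If (B) fails for this design with $(h,\gamma)$, then $(\Lambda_0+\sigma\Lambda_1)\gamma=0$, because $h\circ\psi$ has bounded variation. So (B) holds for arbitrarily small $\sigma$. Neither Step 2 nor Step 3 changes any $p_t(0)$ or $p_t(1)$.

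*Step 4: (H) and (B) give regularity on a neighborhood.* With $\kappa_0$ from Step 1, put
$$R=e^{-\kappa_0k}\|h'\|_\infty+k\|D(h\circ p+\gamma p)\|.$$
By Lemma 1, it suffices to prove $\|\gamma\|\le CR$ uniformly over nearby designs.

If this fails, there are designs $p^j\to p$ and triples $(h_j,\gamma^j,k_j)$ with $\|\gamma^j\|=1$ and $R_j\to0$. Extend $h_j$ by constants outside the interval of $p^j$, and normalize $h_j(0)=0$. Lemma 1 gives positive numbers $\eta_j\to0$ for which the truncated variations $V_{\eta_j}$ of $h_j$ are bounded.

Let $\bar h_j$ be the step function that is reset to $h_j$ whenever $h_j$ has moved by $2\eta_j$. It is within $2\eta_j$ of $h_j$. Each jump contributes $2\eta_j$ to its total variation and $\eta_j$ to a sum defining $V_{\eta_j}$. Hence its total variation is at most $2V_{\eta_j}$.

By Helly's selection theorem, the two monotone parts of $\bar h_j$ converge pointwise along a subsequence. Call the difference of their limits $h$. Monotonicity gives $h_j(y_j)\to h(y)$ whenever $y_j\to y$ and both limits are continuous at $y$.

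Pass to a further subsequence with $\gamma^j\to\gamma$, so that $\|\gamma\|=1$. Each $p_t$ is strictly increasing, and all contrasts of $h_j\circ p^j+\gamma^jp^j$ tend to zero. Thus $h\circ p+\gamma p$ is additive outside a countable set, contradicting (B).

The union of these neighborhoods is open, and it is dense by Steps 2 and 3.

**Part 3.** In the coordinate $y=G^{-1}(u)$, write $f(y)=\beta_1y+\alpha_1$ and $g(y)=\beta_2y+\alpha_2$, where $\beta_t=b_t/b_0$ and $\alpha_t=a_t-\beta_ta_0$. Then $fg-gf$ is the constant
$$(\beta_1-1)\alpha_2-(\beta_2-1)\alpha_1=\frac{(b_1-b_0)(a_2-a_0)-(b_2-b_0)(a_1-a_0)}{b_0}.$$
If the three points are not collinear, this constant is nonzero. So (H) holds and $\kappa>0$.

Suppose they are collinear. If all $b_t$ are equal, a multiple of $G^{-1}$ is a parallel scale. Otherwise $a_t+b_tz=y^\ast+b_t(z-z^\ast)$ for some $y^\ast,z^\ast$. Since the curves do not meet, $z^\ast\notin[0,1]$. A multiple of $\log|G^{-1}(u)-y^\ast|$ is then a parallel scale. ∎

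## D Proof of Theorem 4

Condition on the first half of the sample. In Parts 1 and 2, also fix $X=x$ and put $\bar r=r(x)+1/n\le3$. By construction, $\hat p$ and $\hat\mu$ are within $2\bar r$ of the truth. Moreover, $\|\nu\|+\|\nu_A\|\le C\log n$.

**PART 1: the estimated MTE.** Put $h=\hat M-M$. Both tuples satisfy (1) and $\hat M$ is Lipschitz, so
$$\|D\{h\circ p+(\hat\gamma-\gamma)p\}\|\le C\bar r.$$
Using (3) with $k=\lceil K\log n\rceil$ gives $\operatorname{osc}_Ih+\|\hat\gamma-\gamma\|\le C\bar r\log n$.

On an interval of length at least $c_0$, the Landau–Kolmogorov inequality gives $\sup_I|h'|\le C(\operatorname{osc}_Ih)^{1-1/s}\|h\|_{C^s}^{1/s}$. Therefore
$$\sup_I|\hat m_t-m_t|\le C\bar r^{1-1/s}\log n.$$

Write $M_t(u)=M(u)+\gamma_tu$. Since $s\ge2$, both $m_t$ and $\hat m_t$ are Lipschitz. Thus, for every $t$, and with $p,\hat p$ evaluated at any common period and instrument value,
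$$|M_t(p)-M_t(\hat p)-\hat m_t(\hat p)(p-\hat p)|\le C\bar r^{2-1/s}\log n.\tag{10}$$

**PART 2: moments of the score.** The kernel $Q_N$ is bounded by $CN$ and vanishes unless its arguments share a bin. Hence
$$\sum_t\int|R_\nu(t,z)|\,dz\le C\|\nu\|,\qquad\sup|R_\nu|\le CN\|\nu\|,$$
and likewise for $\nu_A$. It follows that
$$E[\Delta^2\mid X=x]\le CN(\log n)^2.\tag{11}$$

The conditional mean is
$$E[\Delta\mid X=x]=\int\hat\mu\,d\nu+\sum_t\int\frac{\pi}{\hat\pi}\big\{R_\nu(\mu-\hat\mu)-R_{\nu_A}(p-\hat p)\big\}\,dz.$$
Replacing $\pi/\hat\pi$ by one changes this by at most $Cr_\pi\bar r\log n$. The functions $\mu-\hat\mu$ and $p-\hat p$ have $C^s$ norm at most $2L$, so projection by $Q_N$ changes them uniformly by at most $CN^{-s}$. Thus
$$E[\Delta\mid X=x]=\int\mu\,d\nu-\int(p-\hat p)\,d\nu_A+O\{(N^{-s}+r_\pi\bar r)\log n\}.$$

Because $\nu$ annihilates additive functions, $\int\mu\,d\nu=\int M_t(p)\,d\nu$. Also $\theta=\int M(p)\,d\nu_0$. Apply (4) to the true pair $(M,\gamma)$ and then use (10):
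$$\begin{aligned}
\int\mu\,d\nu-\theta&=\int\{M_t(p)-M_t(\hat p)\}\,d\nu-\int\{M(p)-M(\hat p)\}\,d\nu_0+O(1/n)\\
&=\int(p-\hat p)\,d\nu_A+O\{\bar r^{2-1/s}(\log n)^2+1/n\}.
\end{aligned}$$
The first-order terms cancel. Absorbing the terms in $1/n$ gives
$$|E[\Delta\mid X=x]-\theta(x)|\le CN^{-s}\log n+C(\log n)^2\{r_\pi r+r^{2-1/s}\}.\tag{12}$$

**PART 3: regret.** Let $P_n$ denote the average over the second half of the sample. Since $\hat d$ maximizes $P_n(\Delta d)$,
$$\operatorname{Reg}(\hat d)\le2\sup_{d\in\mathcal D}|(P_n-P)(\Delta d)|+2P\big|E[\Delta\mid X]-\theta(X)\big|.$$
For a class of VC dimension $v$,
$$E\sup_{d\in\mathcal D}|(P_n-P)(\Delta d)|\le C(vP\Delta^2/n)^{1/2}.$$
This follows from Theorems 2.6.4 and 2.14.1 of van der Vaart and Wellner (1996), with envelope $|\Delta|$.

By (11), the right side is at most $C(vN/n)^{1/2}\log n$. Combining this with (12), substituting the chosen $N$, and averaging over the first half of the sample proves the theorem. ∎

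## E Proof of Theorem 5

Let $X$ be uniform on $v$ points $x_1,\dots,x_v$ shattered by $\mathcal D$. Let $(T,Z)$ be uniform and independent of $X$ and of all latent variables and potential outcomes.

Take a smooth $\varphi$ supported in $[-1,1]$ with $\varphi(0)=1$, and put $b=(c_0/2)(v/n)^{1/(2s+1)}$. For $\sigma\in\{-1,1\}^v$, define
$$M_\sigma(u,x_j)=\sigma_j\,a\,b^s\,\varphi\{(u-\bar p)/b\},$$
where $a>0$ is a small constant. Given $(U_t,X)$, let $Y_t(0)$ be Bernoulli$(1/2)$ and let $Y_t(1)$ be Bernoulli$\{1/2+M_\sigma'(U_t,X)\}$.

For small $a$, these models satisfy Assumptions 1–6 and Condition 1, with $\mu=1/2+M_\sigma\circ p$. The instrument is valid. Since $\bar p-\underline p\ge c_0>b$, we have $\theta(x_j)=\sigma_jab^s$.

Changing $\sigma_j$ changes only the conditional law of $Y$ on the event
$$\{X=x_j,\ A=1,\ p_T(Z)\ge\bar p-b\}.$$
This event has probability at most $Cb/v$, because the derivatives $p_t'$ are bounded away from zero. On it, $Y$ is Bernoulli with mean $1/2+M_\sigma(p)/p$, and $p\ge c_0/2$.

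The Kullback–Leibler divergence between the two sample laws is therefore at most $Cn(b/v)a^2b^{2s}\le Ca^2$. By Pinsker's inequality, their total variation distance is at most $1/2$ for small $a$.

Under the uniform prior on $\sigma$, any policy estimator thus chooses the wrong action at $x_j$ with probability at least $1/4$. Each such error costs $ab^s/v$, and $\mathcal D$ contains a policy that makes none. The average regret is at least $ab^s/4$, which proves the theorem. ∎
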